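\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\bP{\mathbf{P}}
\def\eps{\varepsilon}
\def\ind{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Genealogies of structured populations\\ under density regulation}
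\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting genealogy of a density-regulated branching population whose individuals carry a location or trait, in an arbitrary compact space, that governs how they reproduce, move and compete. The carrying capacity tends to infinity, and the ecological dynamics are not assumed to approach an equilibrium. With finite offspring variance the genealogy is always Kingman's coalescent, run on an explicit clock. At a stable equilibrium or limit cycle this gives the effective population size. With heavy tails there are multiple mergers, whose sizes we compute from the nonlinear response of the population to a large litter. The resulting $\Lambda$-coalescent need not be a Beta or Bolthausen--Sznitman coalescent, even with only two islands. This solves a problem raised in \cite{GN25} for populations that mix on the time scale of a lifetime. The proof cuts the family tree into short pieces which, despite the interaction, are joined by exactly uniform matchings.
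\end{abstract}

\section{Introduction}

The ancestry of a large population is well understood when the number of individuals of each kind is prescribed, and much less so when these numbers are the outcome of competition. In the logistic branching process all individuals are alike. For that model Forien \cite{F25} found the limiting dynamics of neutral types, and Garrett and Nava Trejo \cite{GN25} proved that the genealogy converges to the Kingman, Beta$(2-\alpha,\alpha)$ or Bolthausen--Sznitman coalescent, according to the tail of the offspring law. They leave structured populations as an open problem, as do Andr\'e, Foutel-Rodier and Schertzer \cite{AFS25}. We treat such populations here, in all three regimes. We start with the model and with the deterministic quantities that will describe its genealogy.

\subsection{Structured logistic branching and reproductive values}

Let $E$ be a compact metric space of types, and let $\M$ be the space of nonzero finite measures on $E$ with the weak topology. Write $|\mu|$ for the mass of $\mu$ and $\bar\mu=\mu/|\mu|$. For a compact interval $I\subset(0,\infty)$, the set $\M_I=\{\mu:|\mu|\in I\}$ is compact. Let $Q$ generate a Feller semigroup $(P_t)$ on $E$, and let $D$ and $A$ be Markov kernels on $E$ that preserve $C(E)$. Fix rates $b,d,a:E\times\M\to[0,\infty)$, and numbers $p^K_\ell\geq0$ with $\sum_{\ell\geq1}p^K_\ell\leq1$.

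\begin{definition}[Structured logistic branching process]
Let $\mu^K(t)$ be the measure giving mass $1/K$ to the type of each individual alive at time $t$. When $\mu^K(t)=\mu$, an individual of type $x$
\begin{itemize}
\item has a litter of $\ell$ children, with independent types of law $D(x,\cdot)$, at rate $b(x,\mu)p^K_\ell$;
\item dies at rate $d(x,\mu)$;
\item jumps to a type of law $A(x,\cdot)$ at rate $a(x,\mu)$.
\end{itemize}
Between these events the types mutate, or move, independently with generator $Q$.
\end{definition}

Throughout, $|\mu^K(0)|$ is tight in $(0,\infty)$ and the four assumptions below are in force. The first says that individuals sense the population through finitely many others at a time.

\medskip\noindent\textbf{(A1) Interaction.} On each $E\times\M_I$, each $F\in\{b,d,a\}$ has the form
\[
F(x,\mu)=\sum_{j\geq0}\int_{E^j}F_j(x,\mathbf x',|\mu|)\,\bar\mu^{\otimes j}(d\mathbf x').
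\]
The $F_j$ are continuous and nonnegative. Their supremum norms, and their Lipschitz constants in the last variable, decay exponentially in $j$.

\medskip
For a continuous kernel $c\geq0$, put $c\mu(x)=\int c(x,x')\mu(dx')$. Then (A1) covers the logistic term $c\mu$. Expanding in powers of $\|c\|_\infty|\mu|-c\mu$ shows that it also covers the Ricker term $e^{-c\mu}$ and the Beverton--Holt term $(1+c\mu)^{-1}$.

\medskip\noindent\textbf{(A2) Litter sizes.} There is a time scale $r_K\to\infty$ such that
\[
\frac{r_K}K\to\kappa<\infty,\qquad \sum_{\ell\leq K}\ell p^K_\ell\to m\in(0,\infty),\qquad
\Theta_K:=\frac{r_K}K\sum_\ell \ell(\ell-1)p^K_\ell\,\delta_{\ell/K}\to\Theta
\]
vaguely on $[0,\infty)$, and $\lim_{y\to\infty}\limsup_K r_KK\sum_{\ell>yK}p^K_\ell=0$. We set $\sigma^2=\Theta(\{0\})$.

\medskip
The three regimes of \cite{F25,GN25} come from a fixed law $(p_\ell)_{\ell\geq1}$ as follows.
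\begin{enumerate}
\item \textbf{Finite variance regime.} Here $p^K_\ell=p_\ell$ and $m^{(2)}=\sum\ell^2p_\ell<\infty$. Then $r_K=K$, $\kappa=1$ and $\Theta=(m^{(2)}-m)\delta_0$.
\item \textbf{The $\alpha$-stable regime.} Here $p^K_\ell=p_\ell\sim p_0\ell^{-1-\alpha}$ with $\alpha\in(1,2)$. Then $r_K=K^{\alpha-1}$, $\kappa=0$ and $\Theta(dy)=p_0y^{1-\alpha}dy$.
\item \textbf{Neveu's regime.} Here $p_\ell\sim p_0\ell^{-2}$ and $p^K_\ell=p_\ell/\log K$, so that lifetimes are of order one and the population size is of order $K$. Then $r_K=\log K$, $m=p_0$, and $\kappa,\Theta$ are as in regime 2 with $\alpha=1$.
\end{enumerate}

On bounded time intervals $\mu^K$ follows the \emph{ecological flow} $\mu_t=\Phi_t\mu_0$, defined by
\begin{equation}\label{eq:flow}
\begin{gathered}
\frac{d}{dt}\la\mu_t,f\ra=\la\mu_t,Qf+G_{\mu_t}f\ra,\qquad f\in\mathcal D(Q),\\
G_\mu f=m\,b(\cdot,\mu)Df-d(\cdot,\mu)f+a(\cdot,\mu)(Af-f).
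\end{gathered}
\end{equation}
By (A1) the rates are locally Lipschitz in total variation, so \eqref{eq:flow} has a unique maximal solution. Let $M^\mu_t$ be the propagator over $[0,t]$ of the linear operators $Q+G_{\Phi_s\mu}$. Thus $M^\mu_t(x,\cdot)$ is the mean measure of the descendants of one individual of type $x$ in a population started from $\mu$, and $\Phi_t\mu=\mu M^\mu_t$.

\medskip\noindent\textbf{(A3) Regulation.} The flow is defined for all time. There is a compact interval $I_0\subset(0,\infty)$ such that, for every $I$, the masses $|\Phi_t\mu|$ with $\mu\in\M_I$ stay in a compact subset of $(0,\infty)$, and lie in $I_0$ for all $t$ larger than or equal to some $t_I$.

\medskip\noindent\textbf{(A4) Mixing.} There are $c_0>0$ and a probability measure $\pi$ with $P_1(x,\cdot)\geq c_0\pi$ for all $x$. For every $I$, the ratio $M^\mu_t1(x)/M^\mu_t1(x')$ is bounded over $\mu\in\M_I$, $t\geq0$ and $x,x'\in E$.

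\begin{remark}\label{rem:examples}
The time $1$ in (A4) is a choice of unit. Given (A1) and (A3), assumption (A4) holds if $E$ is finite and $Q$ is irreducible. It also holds if $Q$ generates Brownian motion on a torus and $D,A$ are convolution kernels, possibly the identity. Assumption (A3) holds for the spatial logistic model of \cite{BP97,FM04}, in which $b=b(x)$ and $d(x,\mu)=d(x)+c\mu(x)$, provided that $c(x,x)>0$ and $mb(x)>d(x)$ for all $x$. We check these facts in Appendix~\ref{app:examples}.
\end{remark}

The assumptions do not require the flow to converge. This matters because competition alone can produce arbitrarily complicated dynamics \cite{Sm76}. What they do provide is a reproductive value at every state of the population.

\begin{lemma}[Reproductive value]\label{lem:h}
The limit $h_\mu(x)=\lim_{t\to\infty}M^\mu_t1(x)/|\Phi_t\mu|$ exists, and is positive and jointly continuous in $(\mu,x)$. It satisfies $\la\mu,h_\mu\ra=1$ and $h_\mu=M^\mu_th_{\Phi_t\mu}$. For every $I$ there are $C<\infty$ and $\theta<1$ such that
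\begin{equation}\label{eq:gap}
\big\|M^\mu_tf-\la\Phi_t\mu,f\ra h_\mu\big\|_\infty\leq C\theta^t\|f\|_\infty,\qquad \mu\in\M_I,\ t\geq0,\ f\in C(E).
\end{equation}
\end{lemma}

Our limits are expressed through two continuous functions:
\begin{align}
\lambda(\mu)&=\int_Eb(x,\mu)\Big(\sigma^2\big(Dh_\mu(x)\big)^2+2\kappa m\,h_\mu(x)\,Dh_\mu(x)\Big)\mu(dx),\label{eq:lambda}\\
u(\mu,x,y)&=y\,Dh_{\mu+yD(x,\cdot)}(x)=1-\big\la\mu,h_{\mu+yD(x,\cdot)}\big\ra\in(0,1).\label{eq:u}
\end{align}
The first will be the rate of pair mergers in state $\mu$. The second is the eventual share of the population that descends from a litter of mass $y$, born to a parent of type $x$. It involves the reproductive value \emph{after} the birth, and hence the whole subsequent trajectory of the flow.

\subsection{Coalescents driven by a demographic history}

Fix $k\geq2$ and $T>0$, and let $\mathcal P_k$ be the set of partitions of $[k]=\{1,\dots,k\}$. All coalescents start from singletons. In the $\Lambda$-coalescent \cite{DK99,P99,Sa99}, where $\Lambda$ is a finite measure on $[0,1]$, any given $j\geq2$ out of $n$ blocks merge at rate $\int u^{j-2}(1-u)^{n-j}\Lambda(du)$. The choice $\Lambda=\delta_0$ gives Kingman's coalescent, and Lebesgue measure gives the Bolthausen--Sznitman coalescent. We need a version that depends on time.

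\begin{definition}[$(\Gamma,\cN)$-coalescent]
Let $\Gamma(dt,d\mu)=dt\,\Gamma_t(d\mu)$ be a measure on $[0,T]\times\M$ that integrates $\lambda$. Let $\cN$ be a point measure on $(0,T)\times\M\times E\times(0,\infty)$ that integrates $u^2$ and whose atoms have distinct times. In the $(\Gamma,\cN)$-coalescent, each pair of blocks merges at time $t$ at rate $\int\lambda\,d\Gamma_{T-t}$. In addition, for each atom $(t,\mu,x,y)$ of $\cN$, the blocks present just before time $T-t$ are selected independently with probability $u(\mu,x,y)$, and the selected blocks merge.
\end{definition}

\subsection{Main results}

\begin{definition}[Ancestral partition process]
Choose $k$ distinct individuals uniformly at time $r_KT$. For $t\in[0,T]$, let $\Pi^K(t)\in\mathcal P_k$ group those whose ancestral lines have met by the time they are traced back to $r_K(T-t)$. We take the c\`adl\`ag version.
\end{definition}

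The probability that the population explodes or has fewer than $k$ members will tend to zero, and on that event all definitions are arbitrary. Convergence of $\Pi^K$ is meant in law for the Skorokhod $J_1$ topology on $D_{\mathcal P_k}[0,T]$. An \emph{attractor} is a compact invariant subset of $\M$ that attracts one of its neighbourhoods uniformly.

\begin{theorem}\label{thm:main} Assume \emph{(A1)--(A4)}.
\begin{enumerate}
\item \textbf{Kingman's coalescent.} Suppose $\Theta((0,\infty))=0$, as in the finite variance regime. The clocks
\[
\cT^K(t)=\int_{T-t}^T\lambda\big(\mu^K(r_Ks)\big)ds
\]
are tight in $C[0,T]$. Along any subsequence on which $\cT^K\Rightarrow\cT$, we have $(\cT^K,\Pi^K)\Rightarrow(\cT,\Pi\circ\cT)$, where $\Pi$ is a Kingman coalescent independent of $\cT$.

\item \textbf{Effective population size.} Suppose in addition that $\mu^K(0)$ converges in probability to a point in the basin of an attractor that carries a single invariant probability measure $\gamma$, such as a stable equilibrium or limit cycle. Then $\Pi^K$ converges to Kingman's coalescent with pair merger rate
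\[
\frac1{N_e}=\int\lambda\,d\gamma .
\]

\item \textbf{$\Lambda$-coalescents.} Let $\Theta$ be arbitrary, and suppose that the flow has a single invariant probability measure $\gamma$ on $\M$. Then $\Pi^K$ converges to the $\Lambda$-coalescent with
\begin{equation}\label{eq:Lambda}
\Lambda=\int_\M\bigg(\lambda(\mu)\delta_0+\int_E\int_{(0,\infty)}u(\mu,x,y)^2\,\delta_{u(\mu,x,y)}\,\frac{\Theta(dy)}{y^2}\,b(x,\mu)\mu(dx)\bigg)\gamma(d\mu).
\end{equation}
\end{enumerate}
\end{theorem}

At an equilibrium $\mu_*$, the function $h_{\mu_*}$ is the principal eigenfunction of $Q+G_{\mu_*}$. If children inherit the type of their parent, the finite variance regime then gives
\[
\frac1{N_e}=(m+m^{(2)})\int_E b(x,\mu_*)h_{\mu_*}(x)^2\mu_*(dx).
\]
When $E$ is a single point we have $h_\mu=1/|\mu|$, and the three limits of \cite{GN25} are recovered. Kingman's coalescent thus persists under structure. The other two limits do not.

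\begin{theorem}\label{thm:beta}
Consider the $\alpha$-stable regime or Neveu's regime.
\begin{enumerate}
\item \textbf{Uniform competition.} In the setting of Theorem~\ref{thm:main}(3), suppose that $b$ and $a$ do not depend on $\mu$, and that $d(x,\mu)=d(x)+F(\mu)$. Then $\Lambda$ is a multiple of the \emph{Beta}$(2-\alpha,\alpha)$ law.
\item \textbf{Local competition.} Let $E=\{1,2\}$, and let individuals change island at rate $q>0$. Let $D$ be the identity, $a=0$, $b$ constant and $d(x,\mu)=d+c\,\mu(\{x\})$, where $c>0$ and $mb>d$. Then $\Pi^K$ converges to a $\Lambda$-coalescent with $\Lambda\neq0$ and
\[
\Lambda([1-\eps,1])\leq\exp\big(-C^{-1}(\log\eps)^2\big)\quad\text{for all small }\eps .
\]
In particular, $\Lambda$ is not a multiple of any Beta law.
\end{enumerate}
\end{theorem}

Both theorems follow from a description of the genealogy given the demographic history, which needs no further assumption on the flow. For a birth $e$, let $t_e$ be its time, $x_e$ the type of the parent and $\ell_e$ the size of the litter. Put
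\[
\Gamma^K=\int_0^T\delta_{(t,\,\mu^K(r_Kt))}\,dt,\qquad
\cN^K=\sum_{e:\,t_e\leq r_KT}\delta_{(t_e/r_K,\ \mu^K(t_e-),\ x_e,\ \ell_e/K)} .
\]
We use the weak topology for $\Gamma^K$, and the vague topology on $[0,T]\times\M\times E\times(0,\infty)$ for $\cN^K$.

\begin{theorem}\label{thm:general}
Assume \emph{(A1)--(A4)}. The sequence $(\Gamma^K,\cN^K)$ is tight. Along any subsequence on which it converges in law to $(\Gamma,\cN)$,
\[
(\Gamma^K,\cN^K,\Pi^K)\Rightarrow(\Gamma,\cN,\Pi),
\]
where $\Pi$ is, conditionally on $(\Gamma,\cN)$, the $(\Gamma,\cN)$-coalescent. Almost surely, $\Gamma_t$ is an invariant probability measure of the flow for almost every $t$.
\end{theorem}

The difficulty is that individuals are not exchangeable, and that each line of descent influences its own environment. The flow describes that environment for a bounded time, whereas lineages must be followed for a time $r_K$.

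Our remedy is to find an exact symmetry inside the model. During each unit of time a positive fraction of the individuals meet nobody, so their movements have no effect on anyone else. By (A4), a positive fraction of these also forget their type. We cut their lines of descent. The family tree falls into pieces, which we call clans, and given the clans the pieces are rejoined by independent uniform matchings. Lineages then form a Markov chain in the environment of clans. Clans are short and this chain forgets its starting point in bounded time. We therefore need the law of large numbers only on bounded intervals, and we never differentiate $h_\mu$ in $\mu$.

\subsection{Related work and alternative approaches}

The closest results on genealogies are \cite{GN25} and \cite{AFS25}. Both concern populations in which types do not affect reproduction and the size has a stable equilibrium. The first uses the lookdown construction of \cite{DK99} and the estimates of \cite{F25}. The second treats finite variance by a spinal method that extends \cite{B24}. The three regimes themselves go back to Schweinsberg's model with fixed population size \cite{Sc03}.

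When class sizes are prescribed, convergence to Kingman's coalescent by separation of time scales is classical. See \cite{NK02} for subdivision, \cite{SJ05} for age structure and \cite{SJV10} for random environments. For regulated populations, Forien, Schertzer, Talyig\'as and Tourniaire \cite{FSTT25} obtain an effective population size from the forward dynamics of neutral fractions in a structured diffusion model. At an equilibrium, \eqref{eq:lambda} is the individual-based counterpart of such formulas. Forward limits for neutral markers were also proved in \cite{BFMT15}, and by Tough \cite{T21} for the Fleming--Viot particle system. The motion of a single lineage under local regulation is described in \cite{EKLRT24}. We know of no earlier coalescent limit for self-regulated populations with a general type space and general ecological dynamics.

Several tools are borrowed. The encounter construction is in the spirit of the interaction graphs of \cite{GM97}, and types are forgotten by Nummelin's splitting \cite{Nu78}. The proof of Lemma~\ref{lem:h} follows \cite{CV16,BCG20}. Our law of large numbers is a variant of that in \cite{FM04}, under a size-biasing close to those of \cite{B24,AFS25}. Blocks follow their smallest element as in \cite{DK99}, and the error terms in Proposition~\ref{prop:trials} are modelled on \cite{AGG89}.

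Our results do not cover mixing that is as slow as coalescence, which is the setting of the spatial theorem in \cite{GN25}. The law of the litter size does not depend on the density here, whereas it may in \cite{AFS25}. Finally, on an attractor with many invariant measures we do not determine which one the demographic noise selects.

\subsection{Outline of the article}

Section~\ref{sec:clans} constructs the clans and the lineages. Section~\ref{sec:conv} shows that mergers are asymptotically independent given the clans, and computes their probabilities. The theorems are deduced in Section~\ref{sec:deduction}. The Appendix contains the proof of Lemma~\ref{lem:h}, the law of large numbers and the control of the population size.

\section{Clan construction}\label{sec:clans}

\subsection{Truncation}

Fix $B>1$, and let $\tau$ be the first time at which $|\mu^K(t)|\notin[1/B,B]$. The next lemma is proved in Appendix~\ref{app:confinement}.

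\begin{lemma}\label{lem:confinement}
We have $\lim_{B\to\infty}\limsup_K\P(\tau\leq r_KT)=0$.
\end{lemma}

Put $I=[1/B,2B]$. Choose a compact interval $I'\subset(0,\infty)$ whose interior contains the closure of $\{|\Phi_t\mu|:\mu\in\M_I,\ t\geq0\}$. Until Section~\ref{sec:deduction} we fix $B$, discard the event $\tau=0$, and work with a \emph{truncated} population. In it $p^K_\ell$ is replaced by $p_\ell:=p^K_\ell\ind_{\{\ell\leq BK\}}$, and births, deaths and jumps are switched off from the first time $\tau'$ at which the mass leaves $I'$. The two populations can be coupled to agree on $[0,r_KT]$ unless the original one has $\tau\leq r_KT$.

The truncated population has bounded rates, and its mass stays in a fixed compact subset of $(0,\infty)$. Just after any birth with $t_e\leq\tau$, the mass is in $I$. By (A2),
\begin{equation}\label{eq:moments}
m_K:=\sum_\ell\ell p_\ell\to m,\qquad\sum_\ell\ell(\ell+1)p_\ell\leq \frac{CK}{r_K}.
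\end{equation}
Constants $C<\infty$ and $\theta<1$ may change from line to line and depend on $B$, $T$ and $k$. Dependence on other parameters is shown by subscripts. We take $H=r_KT$ to be an integer; otherwise one shifts the grid of integer times so that it ends at $r_KT$. The interval $(n-1,n]$ is called \emph{step} $n$.

\subsection{Encounters, renewals and clans}

Choose exponentially decaying numbers $\beta_j>0$ with $b_j+d_j+a_j\leq\beta_j$ in the representation (A1) on $\M_{I'}$. Set
\[
\beta=\sum_j(j+1)\beta_j,\qquad\varrho=c_0e^{-\beta}.
\]
We realise the population as follows. For each $j\geq0$, each individual initiates an \emph{encounter} at rate $\beta_j$, in which it picks $j$ individuals independently and uniformly. It then has a litter of size $\ell$ with probability $p_\ell b_j/\beta_j$, dies with probability $d_j/\beta_j$, and jumps with probability $a_j/\beta_j$. These functions are evaluated at its own type, the picked types and the current mass. After $\tau'$ encounters continue but have no effect. In an encounter, the initiator and the picked individuals are \emph{touched}. Any given individual is touched at a rate that is at most $\beta$ and equal to $\beta+O(1/K)$.

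An individual alive at an integer time $n$ is \emph{silent} if it is not touched during $(n,n+1]$. If its types at times $n$ and $n+1$ are $x$ and $x'$, we declare it \emph{renewed} with probability $c_0\frac{d\pi}{dP_1(x,\cdot)}(x')$, using an independent coin tossed at time $n+1$. Let $(\F_t)$ be the filtration of this construction.

For $n<H$, erase the segment $(n,n+1)$ from the line of each renewed individual. Its lower end is an \emph{exit at level} $n$, and its upper end is a \emph{founder at time} $n+1$. The initial individuals are founders at time $0$, and all individuals alive at time $H$ are exits at level $H$. Let $V_n$ be the set of exits at level $n$, and $n(v)$ the level of an exit $v$. The remaining connected pieces of the family tree up to time $H$ are the \emph{clans}. Each clan is a tree rooted at a founder, and its exits are among its leaves.

Label the founders at each time in a uniformly random order, and label the other members of a clan relative to its founder. Let $\G$ be generated by the labelled clans, with their times, types and exits. It determines $\tau$ and the measures $\mu^K(n)$ at integer times. It does not record the erased segments, nor which founder continues which exit.

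\begin{lemma}\label{lem:matching}
Conditionally on $\G$, the bijections between the founders at time $n+1$ and $V_n$, for $0\leq n<H$, are independent and uniform.
\end{lemma}

\begin{proof}
Condition on $\F_n$, and attach to each individual an independent mutation path on $[n,n+1]$. Fix a set $S$ of individuals. The event that $S$ is the silent set does not depend on the paths attached to $S$. On this event, neither does the history of the other individuals during the step. Hence, given the silent set and that history, the silent individuals follow independent $Q$-paths. By the choice of the coins, they are renewed independently with probability $c_0$. Given also the renewed set and the paths of the other silent individuals, the end types of the renewed ones are independent with law $\pi$.

The list of founders' types is therefore independent of the uniform bijection that labels them. The later evolution of the labelled clans does not depend on this bijection, and induction on $n$ concludes.
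\end{proof}

The \emph{descendants} of a set $S$ of individuals alive at some time are its members and all individuals issuing from them through later births. Its \emph{clan-descendants} are those reached without crossing an erased segment. We write $\zeta^S_n$ for the counting measure of the types of the clan-descendants alive at the integer time $n$, and $X^S_n\leq|\zeta^S_n|$ for the number of them that are exits at level $n$.

\subsection{Ancestral lineages}

Lineages are studied on the $\G$-measurable event
\[
\Omega_K=\{\tau>H\}\cap\{|V_n|\geq\varrho K/(2B)\text{ for all }n\leq H\}.
\]
Lemma~\ref{lem:renewal} below and $H\leq CK$ imply that $\P(\{\tau>H\}\setminus\Omega_K)\to0$.

Given $\G$, choose independently for each level $n$ a uniform list of $k$ distinct elements of $V_n$, called the \emph{picks}. We use them to move $k$ \emph{particles}, all starting at level $H$. When particle $i$ visits level $n$, it \emph{uses} the $i$th pick at that level and follows its clan back to the founder. If the founder is at time $n'$, the particle next visits level $n'-1$; it stops if $n'=0$. Particles that meet in a clan separate again at the next level. On $\Omega_K$,
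\begin{equation}\label{eq:used}
\P(v_1,\dots,v_j\text{ are all used}\mid\G)\leq(C/K)^j\quad\text{for distinct exits }v_1,\dots,v_j,\ j\leq4 .
\end{equation}

The \emph{family} $F_e$ of a birth $e$ consists of the parent and the $\ell_e$ children, just after the birth. Let $\cC_e$ be the set of ordered pairs of exits that are clan-descendants of two different members of $F_e$. Every ordered pair of distinct exits of one clan lies in exactly one $\cC_e$. Call $e$ \emph{active} if both exits of some pair in $\cC_e$ are used. Let $J_e\subset[k]$ be the set of particles that pass through $F_e$, and set
\[
\cJ^K=\sum_{e\text{ active}}\delta_{(t_e/r_K,\,J_e)} .
\]
Given a finite point measure $\cJ$ of this kind, define $\psi(\cJ)\in D_{\mathcal P_k}[0,T]$ by starting from singletons and, for each atom $(t,J)$, merging at time $T-t$ the blocks whose smallest elements belong to $J$.

\begin{lemma}\label{lem:sampling}
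On $\Omega_K$ and conditionally on $\G$, the process $\Pi^K$ has the law of $\psi(\cJ^K)$.
\end{lemma}

\begin{proof}
Let each block follow the particle of its smallest element. The picks at level $H$ form a uniform sample. The blocks arriving at a level $n<H$ come from distinct founders, and are determined by the picks above level $n$. They are sent to uniformly chosen distinct exits, just as the matching of Lemma~\ref{lem:matching} would send them. Inside a clan they follow the true tree.
\end{proof}

For a single particle started at level $z$, let $g^z_n$ be the conditional probability given $\G$ that it visits level $n$, and put $\omega^z_n=g^z_n/|V_n|$. Thus $\omega^z_n\leq C/K$ on $\Omega_K$. The conditional probability that it passes through a set $S$ of individuals alive at an integer time $j\leq z$ is
\begin{equation}\label{eq:pass}
\bP^z(S)=\sum_{n\geq j}\omega^z_nX^S_n .
\end{equation}
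If $S$ is the set of founders at time $n+1\leq z$, then $\bP^z(S)=g^z_n$. For an exit $v$ write $\omega_v=\omega^H_{n(v)}$. For a birth $e$, let $S_e$ be the set of descendants of $F_e$ alive at the end of its step, and define
\[
u_e=\bP^H(S_e),\qquad w_e=\sum_{(v,v')\in\cC_e}\omega_v\omega_{v'} .
\]

\section{Convergence of the ancestral lineages}\label{sec:conv}

\subsection{Laws of large numbers}

In Sections 3.1--3.3 we restart the population at a stopping time before $\tau'$ at which its mass lies in $I$, and condition on the past. We shift time by an integer so that the restart is at $s\in(-1,0]$, and write
\[
\mu_t=\Phi_{t-s}\mu^K(s),\qquad h_t=h_{\mu_t},\qquad M_{t,t'}=M^{\mu_t}_{t'-t}.
\]
By Lemma~\ref{lem:h}, $1/C\leq h_t\leq C$ and $M_{t,t'}1\leq C$.

We may \emph{mark} one or two distinct individuals alive at time $s$. If $s<0$, they must have been touched or born in the current step, as the members of a family are. For a marked individual $i$, let $Z^i_t$ count its descendants born by time $t$, including itself and the dead. Let $Z_t$ be the product of these counts, with $Z_t=1$ if nobody is marked. The $Z^i$ are dominated by independent pure birth processes, in which each individual has litters of size $\ell$ at rate $\beta p_\ell$. Hence $\E[Z_L]\leq C_L$ and $\E[Z_L^2]\leq C_LK^2$.

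An event is \emph{negligible} if $\E[Z_L;\text{ the event}]\to0$ as $K\to\infty$, for every fixed $L$. This and all other limits are uniform in the past, in the marked individuals and in the sets $S$ below. The weight $Z_L$ is needed because it is not uniformly integrable in Neveu's regime.

Let $\mu^S(t)$ give mass $1/K$ to the type of each descendant of $S$ alive at time $t$, and let $\dist$ metrise weak convergence. The following is proved in Appendix~\ref{app:lln}.

\begin{lemma}\label{lem:lln}
Fix $R$ and $\delta>0$.
\begin{enumerate}
\item Let $t_0\in[s,R]$, and let $S$ be an $\F_{t_0}$-measurable set of individuals alive at time $t_0$. Outside a negligible event, $\tau'>R$ and $\dist(\mu^S(t),\mu^S(t_0)M_{t_0,t})\leq\delta$ for all $t\in[t_0,R]$. In particular $\dist(\mu^K(t),\mu_t)\leq\delta$ on $[s,R]$ outside a negligible event.
\item There is $\eps>0$ such that, with probability $1-O(r_K^{-2})$, we have $\dist(\mu^K(t),\mu_t)\leq\delta$ for all $t\in[s,R]$ preceding the next litter larger than $\eps K$.
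\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:renewal}
Let $S$ be an $\F_n$-measurable set of individuals alive at an integer time $n\geq0$, and let $S'$ be the set of founders at time $n+1$ that continue members of $S$. Then
\[
\P\big(\dist(\mu^{S'}(n+1),\varrho|S|K^{-1}\pi)>\delta\big)\leq C_\delta e^{-K/C_\delta}.
\]
In particular this event is negligible.
\end{lemma}

\begin{proof}
The number of untouched members of $S$ decreases at per capita rate $\beta+O(1/K)$. Encounters with $j$ picks occur at total rate at most $CK\beta_j$ and change it by at most $j+1$. As $\beta_j$ decays exponentially, the exponential martingale inequality and Gronwall's lemma show that the number of silent members is within $\delta K$ of $e^{-\beta}|S|$, except with exponentially small probability. Now apply Hoeffding's inequality to the coins and the end types, with finitely many test functions. Negligibility follows from Cauchy--Schwarz.
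\end{proof}

Define $M^\circ_{n,n+1}f=M_{n,n+1}f-\varrho\,\pi(f)$, and let $M^\circ_{j,n}$ be the product of these operators from $j$ to $n$. They are positive, because $M_{n,n+1}\geq e^{-\beta}P_1$. Moreover $M^\circ_{n,n+1}h_{n+1}=h_n-\varrho\,\pi(h_{n+1})\leq\theta h_n$, so
\begin{equation}\label{eq:subcritical}
M^\circ_{j,n}1\leq C\theta^{n-j}.
\end{equation}
Apply Lemmas~\ref{lem:lln} and~\ref{lem:renewal} step by step to the clan-descendants of an $\F_j$-measurable set $S$ at time $j$. For fixed $j\leq n<H$ and $\delta>0$, outside a negligible event,
\begin{equation}\label{eq:clanlln}
\dist\big(K^{-1}\zeta^S_n,\ \mu^S(j)M^\circ_{j,n}\big)\leq\delta,\qquad
\big|K^{-1}X^S_n-\varrho\la\mu^S(j),M^\circ_{j,n}1\ra\big|\leq\delta .
\end{equation}

\subsection{Clans are short}

For a marked individual $i$, of type $x_i$, define the \emph{value} of its clan at time $n$ by
\[
U^i_n=\la\zeta^i_n,h_n\ra+W^i_n,\qquad W^i_n=\sum_{0\leq j<n}\pi(h_{j+1})X^i_j .
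\]

\begin{lemma}\label{lem:value}
Mark two individuals $1$ and $2$.
\begin{enumerate}
\item For fixed $L\leq H$, we have $\big|\E[W^1_LW^2_L]-h_s(x_1)h_s(x_2)\big|\leq C\theta^L+o(1)$.
\item For all large $K$ and all integers $0\leq n,n'\leq H$,
\[
\E\big[|\zeta^1_n|;\tau>n\big]\leq C\theta^n,\qquad
\E\big[|\zeta^1_n||\zeta^2_{n'}|;\tau>n\vee n'\big]\leq C\theta^{n\vee n'} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $h_t=M_{t,t'}h_{t'}$ and Duhamel's formula show that $h_t(x(t))+\int^tG_{\mu_{t'}}h_{t'}(x(t'))dt'$ is a martingale along a $Q$-path $x(\cdot)$. Within a step, consider the sum of $h_t$ over the descendants of the current clan-descendants of $i$. Its drift is the sum over those individuals of $(G^K_t-G_{\mu_t})h_t$. Here $G^K_t$ is $G_{\mu^K(t)}$ with $m_K$ in place of $m$, and vanishes after $\tau'$. The norm of $G^K_t-G_{\mu_t}$ is bounded, and by Lemma~\ref{lem:lln} it is arbitrarily small outside a negligible event. The sums for $i=1$ and $i=2$ have no covariation, since an encounter changes only the initiator and its litter. Thus the expected product of the two sums, with or without the terms $W^i_n$ added, changes by $o(1)$ during the step.

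At the end of the step we replace the contribution of each renewed individual by $\pi(h_{n+1})$. This does not alter the expected product, since the end types are conditionally independent with law $\pi$. Neither family has a renewal in $(s,0]$. Consequently, for fixed $n$,
\begin{equation}\label{eq:UU}
\E[U^1_nU^2_n]=h_s(x_1)h_s(x_2)+o(1),
\end{equation}
and $\Upsilon_n=\E[\la\zeta^1_n,h_n\ra U^2_n]$ satisfies
\[
\Upsilon_{n+1}+\pi(h_{n+1})\E[X^1_nU^2_{n+1}]=\Upsilon_n+o(1).
\]
Given $\F_n$, any two individuals are both renewed with probability at least $\varrho^2$. Since $U^2_{n+1}\geq W^2_n+\pi(h_{n+1})X^2_n$, we get $\E[X^1_nU^2_{n+1}]\geq\Upsilon_n/C$. Hence $\Upsilon_n\leq C\theta^n+o(1)$. Together with \eqref{eq:UU} and symmetry, this proves (1).

The same argument works with $U^2$ replaced by $1$. We can therefore fix $n_0$ such that $\E|\zeta^1_{n_0}|$ and $\E[|\zeta^1_{n_0}||\zeta^2_{n_0}|]$ are at most $1/2$ for all large $K$. Before $\tau$ the mass is in $I$, so these bounds can be iterated by the Markov property. We apply the second to each pair of clan-descendants up to time $n\wedge n'$, and the first to single individuals thereafter. Incomplete blocks of $n_0$ steps cost a constant factor. This proves (2).
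\end{proof}

\subsection{A lineage forgets its starting point}

\begin{lemma}\label{lem:mixing}
Fix integers $j_0,L\geq0$, and let $S$ be an $\F_{j_0}$-measurable set of individuals alive at time $j_0$. Uniformly over restarts with $H\geq R$,
\[
\E\Big[Z_L\max_{R\leq z\leq H}\Big(\big|\bP^z(S)-\la\mu^S(j_0),h_{j_0}\ra\big|+\big|K\omega^z_{j_0}-\pi(h_{j_0+1})\big|\Big);\Omega_K\Big]\to0
\]
as $K\to\infty$ and then $R\to\infty$.
\end{lemma}

\begin{proof}
We may take $R=2R'$ with $R'$ an integer larger than $L$ and $j_0$. Let $\zeta'_n$ describe the clan-descendants of the whole population at time $R'$, and put
\[
\Delta=K^{-1}\sum_{R\leq n\leq H}|\zeta'_n|\ind_{\{\tau>n\}} .
\]
Conditioning on $\F_{R'}$ and using Lemma~\ref{lem:value}(2) gives
\begin{equation}\label{eq:Delta}
\E[Z_L\Delta]\leq C_L\theta^{R'} .
\end{equation}
Work on $\Omega_K$, and for $0\leq j\leq R'$ define the random functions
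\[
f_j=\varrho\sum_{n=j}^{R-1}K\omega^z_n\,M^\circ_{j,n}1 .
\]
By \eqref{eq:subcritical}, $0\leq f_j\leq C$. They lie in a compact subset of $C(E)$ that depends only on $R$, by the continuity in Lemma~\ref{lem:stability}. By construction,
\begin{equation}\label{eq:frec}
f_j=M_{j,j+1}f_{j+1}+\varrho\big(K\omega^z_j-\pi(f_{j+1})\big).
\end{equation}
Write $\mathrm{err}$ for any term whose maximum modulus over $z$ is at most $C_R$, and is arbitrarily small outside a negligible event. In \eqref{eq:pass} the levels $n\geq R$ contribute at most $C\Delta$, and \eqref{eq:clanlln} applies to the others. So for any $\F_j$-measurable set $S'$ at a time $j\leq R'$,
\begin{equation}\label{eq:passf}
\bP^z(S')=\la\mu^{S'}(j),f_j\ra+O(\Delta)+\mathrm{err}.
\end{equation}

First take for $S'$ the founders at time $j+1\leq R'$. The left side is then $\omega^z_j|V_j|$, and their empirical distribution is close to $\pi$ by Lemma~\ref{lem:renewal}. Since $|V_j|\geq K/C$,
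\begin{equation}\label{eq:omegaf}
K\omega^z_j=\pi(f_{j+1})+O(\Delta)+\mathrm{err}.
\end{equation}
Insert this in \eqref{eq:frec}, iterate, and apply \eqref{eq:gap}:
\[
f_j=M_{j,R'}f_{R'}+O(R\Delta)+\mathrm{err}
=\la\mu_{R'},f_{R'}\ra h_j+O(R\Delta+\theta^{R'-j})+\mathrm{err}.
\]
Next take for $S'$ the whole population at time $0$. Then $\bP^z(S')=1$, and $\la\mu_0,h_0\ra=1$, so \eqref{eq:passf} identifies the constant $\la\mu_{R'},f_{R'}\ra$ as $1$ up to the same errors. Therefore
\[
f_j=h_j+O(R\Delta+\theta^{R'-j})+\mathrm{err}.
\]
The lemma follows from \eqref{eq:Delta}, \eqref{eq:passf} and \eqref{eq:omegaf}.
\end{proof}

\subsection{Mergers are asymptotically independent}

We return to the original time axis and consider only births with $t_e\leq\tau$. The preceding lemmas apply just after such a birth, with two members of $F_e$ marked. By \eqref{eq:moments},
\begin{equation}\label{eq:births}
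\E\Big[K^{-2}\sum_{e\text{ in step }n}\ell_e(\ell_e+1)\,\Big|\,\F_{n-1}\Big]\leq\frac C{r_K}.
\end{equation}
For a birth $e$ in step $n$, a pair in $\cC_e$ is \emph{$L$-near} if both its levels are less than $n+L$, and \emph{$L$-far} otherwise. Every pair is $0$-far.

\begin{lemma}\label{lem:counts}\
\begin{enumerate}
\item For $L\geq0$, we have $\E[\#\{L\text{-far pairs in }\cC_e\};\Omega_K\mid\F_{t_e}]\leq C\theta^L\ell_e(\ell_e+1)$.
\item Sum $K^{-|\{v_1,v_2,v_3,v_4\}|}$ over distinct births $e,e'$ in steps $n,\dots,n+L$ and over $L$-near pairs $(v_1,v_2)\in\cC_e$ and $(v_3,v_4)\in\cC_{e'}$. This sum has expectation at most $C_L/r_K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), sum Lemma~\ref{lem:value}(2) over levels and over pairs of members of $F_e$.

For (2), take as roots the individuals alive at time $n-1$ and the founders at times $n,\dots,n+2L$. There are at most $C_LK$ roots, and at most $C_LK$ exits at the relevant levels. The clan-descendants of the roots embed in independent pure birth trees with rates $\beta p_\ell$, run for time $2L+1$. In one such tree the mean number of pairs of distinct individuals is at most $C_LK/r_K$. The mean number of triples whose lines branch at two different births is at most $C_L(K/r_K)^2$. Indeed, each branch point contributes a factor $\sum\ell(\ell+1)p_\ell$, and each line between branch points a bounded factor.

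Two pairs in different trees thus contribute at most $C_LK^{-4}(K^2/r_K)^2$. Two pairs in one tree that share an exit contribute at most $C_LK^{-3}K(K/r_K)^2$. If they lie in one tree and involve four exits, some three of these branch at two different births, because $e\neq e'$. There are at most $C_LK$ choices for the fourth, so the same bound holds. All three bounds equal $C_L/r_K^2$.
\end{proof}

Combine this lemma with \eqref{eq:used} and \eqref{eq:births}, and let $L\to\infty$ after $K$. Uniformly in $n$, and for fixed $R$,
\begin{equation}\label{eq:two}
\begin{aligned}
\P(\text{an active birth in step }n;\ \Omega_K)&\leq C/r_K,\\
\P(\text{two active births in steps }n,\dots,n+R;\ \Omega_K)&=o(1/r_K).
\end{aligned}
\end{equation}
The proof uses the picks only through \eqref{eq:used}. The second bound therefore also holds for two distinct births that are active for two conditionally independent copies of the picks.

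For $J\subset[k]$ with $|J|\geq2$, set
\[
q_n(J)=\sum_{e\text{ in step }n}w_e\,u_e^{|J|-2}(1-u_e)^{k-|J|}.
\]
All sums over $J$ below are over such sets.

\begin{proposition}\label{prop:trials}
Let $\varphi(t,J)\geq0$ be continuous in $t\in[0,T]$. On $\Omega_K$, in probability,
\[
\E\big[e^{-\la\cJ^K,\varphi\ra}\mid\G\big]-\prod_{n=1}^H\Big(1-\sum_Jq_n(J)\big(1-e^{-\varphi(n/r_K,J)}\big)\Big)\to0 .
\]
\end{proposition}

\begin{proof}
\emph{Counting mergers.} Let $\eta_n(J)$ count the births $e$ in step $n$ such that $J_e=J$ and the two smallest particles of $J$ use the two exits of a pair in $\cC_e$. Put $\xi_n=(\eta_n(J))_J$. Given $\G$, it depends only on the picks at levels at least $n$. Its coordinates sum to at most $k-1$.

If an active birth $e$ is not counted, two particles pass through the same member of $F_e$, so a later birth among that member's clan-descendants is also active. Either this birth is within $L$ steps of $e$, or an $L$-far pair of $\cC_e$ is used. By Lemma~\ref{lem:counts}(1) and \eqref{eq:two}, the probability that this happens on $\Omega_K$ for some $e$ is at most $C\theta^L+o(1)$. The number of active births is tight, so we may replace $\la\cJ^K,\varphi\ra$ by $\sum_{n,J}\varphi(n/r_K,J)\eta_n(J)$.

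\emph{Conditional means.} For $n<H-2R$, let $\cH_n$ be generated by $\G$ and the picks above level $n+2R$. We claim that
\begin{equation}\label{eq:b3}
\lim_{R\to\infty}\limsup_K\ r_K\max_{n<H-2R}\E\Big[\big|\E[\eta_n(J)\mid\cH_n]-q_n(J)\big|;\Omega_K\Big]=0 .
\end{equation}
Both terms are sums over the births $e$ of step $n$ and the pairs $(v,v')\in\cC_e$, with summands at most $C/K^2$. The $L$-far pairs thus contribute at most $C\theta^L/r_K$ in expectation.

Take $R>L$. Let $z_i$ be the highest level not exceeding $n+2R$ that particle $i$ visits. It is $\cH_n$-measurable. Let $\mathcal O$ be the event that some $z_i$ is less than $n+R$ or does not exist. On $\mathcal O$, some particle uses an exit above level $n+2R$ whose clan was founded by time $n+R$. Hence $\P(\mathcal O\mid\G)\leq C\Delta$, with $\Delta$ as in \eqref{eq:Delta} for the horizon $2R$.

Fix an $L$-near pair $(v,v')$, and let $i,i'$ be the two smallest elements of $J$. Condition on the picks of $i$ and $i'$ at the levels $n(v)$ and $n(v')$ being $v$ and $v'$. The other picks at levels $n,\dots,n+2R$ are then within $CR/K$ in total variation of independent uniform ones. Off $\mathcal O$, the contribution of the pair to $\E[\eta_n(J)\mid\cH_n]$ is therefore
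\[
\frac1{|V_{n(v)}||V_{n(v')}|}\bigg(g^{z_i}_{n(v)}\,g^{z_{i'}}_{n(v')}\prod_{j\in J\setminus\{i,i'\}}\bP^{z_j}(S_e)\prod_{j\notin J}\big(1-\bP^{z_j}(S_e)\big)+O(R/K)\bigg).
\]
Replacing every starting level by $H$, and dropping the last term, gives its contribution to $q_n(J)$. Two members of $F_e$ have at most $Z_L$ near pairs between them. By Lemma~\ref{lem:mixing} and \eqref{eq:Delta}, the conditional expectation given $\F_{t_e}$ of the total error from near pairs is at most $\ell_e(\ell_e+1)K^{-2}$ times a quantity that vanishes as $K\to\infty$ and then $R\to\infty$. Now \eqref{eq:births} gives \eqref{eq:b3}, since $L$ is arbitrary.

\emph{Independence.} Write $\P_\G$ and $\E_\G$ for conditioning on $\G$. By telescoping, the total variation distance under $\P_\G$ between the law of $(\xi_n)_n$ and the product of its marginals is at most
\[
\sum_n\sum_{\xi\neq0}\E_\G\big|\P_\G(\xi_n=\xi\mid\xi_{n'},\,n'>n)-\P_\G(\xi_n=\xi)\big| .
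\]
Let $\mathcal E_n$ be the event that $\xi_{n'}\neq0$ for some $n<n'\leq n+2R$. Off $\mathcal E_n$, any function of $(\xi_{n'})_{n'>n}$ bounded by $1$ agrees with an $\cH_n$-measurable function bounded by $1$. So the $n$th term is at most
\[
\sum_{\xi\neq0}\E_\G\big|\P(\xi_n=\xi\mid\cH_n)-\P_\G(\xi_n=\xi)\big|
+2\P_\G(\xi_n\neq0,\mathcal E_n)+2\P_\G(\xi_n\neq0)\P_\G(\mathcal E_n).
\]
By \eqref{eq:two} and its version for two copies, the last two terms have expectation $o(1/r_K)$ on $\Omega_K$. The same holds for the probability that $\sum_J\eta_n(J)\geq2$, so the first term is controlled by \eqref{eq:b3}. The last $2R+1$ steps contribute $O(R/r_K)$ in expectation, here and to $\sum_{n,J}q_n(J)$. The distance therefore tends to $0$ in probability on $\Omega_K$. The same estimates show that the Laplace transforms of the marginals differ from the stated factors by amounts whose sum tends to $0$.
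\end{proof}

\subsection{The merger probabilities}

Choose $\eps_K\to0$ so slowly that $\eps_Kr_K\to\infty$ and $\Theta_K([0,\eps_K])\to\sigma^2$. By \eqref{eq:moments}, also $\sum_{\ell\leq\eps_KK}\ell p_\ell\to m$. Call a birth \emph{small} if $\ell_e\leq\eps_KK$.

\begin{proposition}\label{prop:weights}
The following hold on $\Omega_K$, with convergence in probability in (1) and (3).
\begin{enumerate}
\item \textbf{Small litters.} We have $\sum_{e\text{ small}}w_eu_e\to0$ and
\[
\sup_{t\leq T}\bigg|\sum_{e\text{ small},\ t_e\leq r_Kt}w_e-\int_0^t\lambda\big(\mu^K(r_Ks)\big)ds\bigg|\to0 .
\]
\item \textbf{Intermediate litters.} We have $\limsup_K\E\big[\sum_{\eps_KK<\ell_e\leq\eps K}w_e;\Omega_K\big]\leq C\,\Theta((0,\eps])$.
\item \textbf{Large litters.} For each $\eps>0$,
\[
\sum_{\ell_e>\eps K}\Big(\big|u_e-u(\mu^K(t_e-),x_e,\ell_e/K)\big|+|w_e-u_e^2|\Big)\to0 .
\]
\end{enumerate}
\end{proposition}

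\begin{proof}
Part (2) follows from Lemma~\ref{lem:counts}(1) with $L=0$. By the same lemma and \eqref{eq:births}, any bounded number of final steps can be ignored in (1) and (3), so Lemma~\ref{lem:mixing} is available.

(1) Restart just after a small birth $e$. With sums over ordered pairs of distinct members of $F_e$, put
\[
\tilde w_e=K^{-2}\sum_{i\neq i'}W^i_LW^{i'}_L,\qquad
\hat w_e=K^{-2}\sum_{i\neq i'}h_{\mu^K(t_e)}(x_i)\,h_{\mu^K(t_e)}(x_{i'}).
\]
Lemmas~\ref{lem:counts}(1) and~\ref{lem:mixing} for the first term, and Lemma~\ref{lem:value}(1) for the second, give
\begin{equation}\label{eq:wtilde}
\E\big[|w_e-\tilde w_e|;\Omega_K\mid\F_{t_e}\big]+\big|\E[\tilde w_e\mid\F_{t_e}]-\hat w_e\big|
\leq\frac{\ell_e(\ell_e+1)}{K^2}\big(C\theta^L+o(1)\big),
\end{equation}
apart from a number of final steps that depends only on $L$. By Lemma~\ref{lem:lln}, the mass of the descendants of $F_e$ remains arbitrarily small for $L$ steps, outside a negligible event. Together with Lemma~\ref{lem:mixing}, this bounds $\E[w_eu_e;\Omega_K\mid\F_{t_e}]$ by the right side of \eqref{eq:wtilde}, and the first claim follows. Since $\tilde w_e$ is at most $C_L$ times the largest square of that mass, it also gives
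\begin{equation}\label{eq:wsquare}
\E[\tilde w_e^2\mid\F_{t_e}]\leq\ell_e(\ell_e+1)K^{-2}o(1).
\end{equation}

A small birth changes $h_\mu$ by $o(1)$ uniformly. For a parent of type $x$ in state $\mu$ and a litter of size $\ell$, the mean of $K^2\hat w_e$ over the children's types is thus
\[
\ell(\ell-1)\big(Dh_\mu(x)\big)^2+2\ell\,h_\mu(x)Dh_\mu(x)+\ell^2o(1).
\]
Such births occur at rate $Kb(x,\mu)p_\ell\,\mu(dx)$. So the compensator of $\sum_{e\text{ small}}\hat w_e$ grows at rate $r_K^{-1}(\lambda(\mu^K(t))+o(1))$ until $\tau$. Define
\[
Y_n=\sum_{e\text{ small, in step }n}\tilde w_e-\frac1{r_K}\int_{n-1}^n\lambda(\mu^K(t))\ind_{\{t\leq\tau\}}dt .
\]
Then $Y_n$ is $\F_{n+L}$-measurable, and $|\E[Y_n\mid\F_{n-1}]|\leq(C\theta^L+o(1))/r_K$ by \eqref{eq:wtilde}. Moreover $\E[Y_n^2]=o(1/r_K)$, by \eqref{eq:wsquare} for the diagonal terms and Lemma~\ref{lem:counts}(2) for the others. Along each residue class modulo $L+1$, the variables $Y_n-\E[Y_n\mid\F_{n-1}]$ are martingale differences, so their sum over $n\leq r_Kt$ tends to $0$ in $L^2$. Using \eqref{eq:wtilde} and letting $L\to\infty$ proves the second claim for fixed $t$. It is uniform because the sums increase in $t$ and the integrals are uniformly Lipschitz.

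(3) The mean number of litters larger than $\eps K$ is bounded, so it suffices to restart after one of them. By the law of large numbers for the children's types, $\mu^{F_e}(t_e)$ is close to $(\ell_e/K)D(x_e,\cdot)$. By Lemmas~\ref{lem:mixing} and~\ref{lem:lln}, in the shifted time, $u_e$ is close to
\[
\la\mu^{F_e}(s)M_{s,0},h_0\ra=\la\mu^{F_e}(s),h_{\mu^K(s)}\ra .
\]
The continuity of $h$ and \eqref{eq:u} now handle the first term.

The difference $u_e^2-w_e$ is the sum of $\omega_v\omega_{v'}$ over pairs of exits that are clan-descendants of the same member of $F_e$. Pairs with $v=v'$ contribute at most $C/K$. Every other pair belongs to $\cC_{e'}$ for a later birth $e'$. Births within $L$ steps contribute $O(L/r_K)$ in expectation. Pairs from later births consist of exits at least $L$ levels above the step of $e$. They contribute at most the sum of $\omega_v$ over those exits, which has expectation at most $C\theta^L$ by Lemma~\ref{lem:value}(2). Let $K\to\infty$ and then $L\to\infty$.
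\end{proof}

\section{Deduction of Theorems \ref{thm:general}, \ref{thm:main} and \ref{thm:beta}}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Before $\tau$ the state lies in a compact set, and litters larger than $\eps K$ occur at rate at most $C_\eps/r_K$. With Lemma~\ref{lem:confinement}, this gives tightness and shows that the atoms of any limit $\cN$ have distinct times in $(0,T)$. They satisfy $\sum u^2<\infty$ by \eqref{eq:births}, since $u\leq Cy$ when $\mu$ ranges over a compact set and $y$ is bounded.

For $F\in C_b(\M)$ and $s>0$, Lemma~\ref{lem:lln} gives $\E[|F(\mu^K(t+s))-F(\Phi_s\mu^K(t))|;\tau>t]\to0$ uniformly in $t$. Integrating over $[0,r_Kt]$ shows that $\int_0^t\la\Gamma_{t'},F\circ\Phi_s-F\ra dt'=0$. Using countably many $F$, $s$ and $t$, we see that $\Gamma_t$ is invariant for almost every $t$. By (A3) it is carried by $\M_{I_0}$.

Given $(\Gamma,\cN)$, build a point process $\cJ$ from the following independent pieces. For each $J$ with $|J|=2$, place points $(t,J)$ at the times of a Poisson process with intensity $\la\Gamma_t,\lambda\ra dt$. For each atom $(t,\mu,x,y)$ of $\cN$, include each element of $[k]$ in a set $J$ independently with probability $u(\mu,x,y)$, and keep the point $(t,J)$ if $|J|\geq2$. Then $\cJ$ is finite, its points have distinct times in $(0,T)$, and $\psi(\cJ)$ is the $(\Gamma,\cN)$-coalescent. Its conditional Laplace functional is $\lim_{\eps\to0}\Psi_\eps(\Gamma,\cN)$, where
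\begin{multline*}
\Psi_\eps(\Gamma,\cN)=\exp\Big(-\sum_{|J|=2}\int\big(1-e^{-\varphi(t,J)}\big)\lambda(\mu)\Gamma(dt,d\mu)\Big)\\
\times\prod_{(t,\mu,x,y)\in\cN,\ y>\eps}\Big(1-\sum_Ju^{|J|}(1-u)^{k-|J|}\big(1-e^{-\varphi(t,J)}\big)\Big).
\end{multline*}

Insert Proposition~\ref{prop:weights} into the product of Proposition~\ref{prop:trials}. In the limit, small births contribute only to sets with $|J|=2$, and their total weight in any one step vanishes uniformly. Intermediate births change the product by an amount that vanishes with $\eps$. With high probability, no step contains two litters larger than $\eps K$. Hence
\begin{equation}\label{eq:laplace}
\lim_{\eps\to0}\limsup_K\E\Big[\big|\E[e^{-\la\cJ^K,\varphi\ra}\mid\G]-\Psi_\eps(\Gamma^K,\cN^K)\big|;\Omega_K\Big]=0 .
\end{equation}

The pair $(\Gamma^K,\cN^K)$ becomes $\G$-measurable if we replace $\mu^K(t)$ and $\mu^K(t-)$ by $\Phi_{t-n}\mu^K(n)$ for $t\in(n,n+1]$. On $\Omega_K$ this changes it by a vanishing amount, by Lemma~\ref{lem:lln} and the bound $C_\eps/r_K$ on the rate of large litters. Also, for all but countably many $\eps$, the variable $\Psi_\eps(\Gamma^K,\cN^K)$ converges in law jointly with $(\Gamma^K,\cN^K)$, because $\lambda$ and $u$ are continuous and Lemma~\ref{lem:confinement} confines their arguments to compact sets.

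Multiply by bounded uniformly continuous functions of $(\Gamma^K,\cN^K)$ in \eqref{eq:laplace}, and take countable determining families of these functions and of $\varphi$. If $B\to\infty$ slowly enough with $K$, then $\P(\Omega_K)\to1$ and
\[
(\Gamma^K,\cN^K,\cJ^K)\Rightarrow(\Gamma,\cN,\cJ).
\]
The map $\psi$ is almost surely continuous at $\cJ$, so Lemma~\ref{lem:sampling} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Before $\tau$ the clocks are uniformly Lipschitz, which gives tightness. If $\Theta((0,\infty))=0$, then for each $\eps>0$ no litter larger than $\eps K$ occurs before $r_KT$, with high probability. Thus $\cN=0$. The $(\Gamma,0)$-coalescent is Kingman's coalescent run with the clock $\int_{T-t}^T\la\Gamma_s,\lambda\ra ds$, which is the limit of $\cT^K$.

(2) Choose a compact neighbourhood $\mathcal U$ that is uniformly attracted, and $R$ such that $\Phi_R\,\mathcal U$ lies in the interior of $\mathcal U$. By Lemma~\ref{lem:lln}(1), the population is in $\mathcal U$ at some fixed time with high probability. Apply Lemma~\ref{lem:lln}(2) to the next $O(r_K)$ intervals of length $R$. As there are no large litters, for every $\delta>0$ the population stays within $\delta$ of the compact set $\bigcup_{t\leq R}\Phi_t\,\mathcal U$ with high probability. So $\Gamma_t$ is an invariant measure carried by the basin of the attractor, and hence by the attractor. It must equal $\gamma$.

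(3) By Theorem~\ref{thm:general}, $\Gamma^K\to dt\otimes\gamma$ in probability. The compensator of $\cN^K$ is
\[
\Gamma^K(dt,d\mu)\,b(x,\mu)\mu(dx)\;r_KK\sum_\ell p^K_\ell\delta_{\ell/K}(dy).
\]
It converges vaguely in probability to the deterministic measure $dt\,\gamma(d\mu)b(x,\mu)\mu(dx)y^{-2}\Theta(dy)$. For continuous compactly supported $f\geq0$, the exponential martingale of $\la\cN^K,f\ra$ is bounded uniformly in $K$. Passing to the limit in its expectation shows that $\cN$ is a Poisson process with this intensity. The $(\Gamma,\cN)$-coalescent is then the Poisson construction \cite{P99} of the $\Lambda$-coalescent with $\Lambda$ as in \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
In these regimes $\lambda=0$.

(1) Here $M^\mu_t$ is a scalar multiple of a semigroup that does not depend on $\mu$. So $h_\mu=\phi/\la\mu,\phi\ra$ for a fixed function $\phi$, and $u=yz/(1+yz)$ with $z=D\phi(x)/\la\mu,\phi\ra$. The image of $y^{-1-\alpha}dy$ under this map is $z^\alpha u^{-1-\alpha}(1-u)^{\alpha-1}du$. By \eqref{eq:Lambda}, $\Lambda$ is proportional to $u^{1-\alpha}(1-u)^{\alpha-1}du$.

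(2) The assumptions hold by Remark~\ref{rem:examples}. With $n_*=(mb-d)/c$, the masses on the islands solve
\[
\dot n_1=cn_1(n_*-n_1)+q(n_2-n_1),\qquad \dot n_2=cn_2(n_*-n_2)+q(n_1-n_2).
\]
For $n=n_1+n_2$ and $\delta=(n_1-n_2)/n$ this reads
\[
\dot n=cn\big(n_*-\tfrac12n(1+\delta^2)\big),\qquad\dot\delta=-\delta\big(2q+\tfrac12cn(1-\delta^2)\big).
\]
Every trajectory therefore converges to $\mu_*=(n_*,n_*)$, and Theorem~\ref{thm:main}(3) applies. As $u>0$, we have $\Lambda\neq0$.

Start the flow from $(n_*+y,n_*)$ with $y\geq2$. Then $n(t)\geq n_*$ for all $t$, and $n(1)\leq C$ uniformly in $y$. Integrating $\frac d{dt}\log n\leq c(n_*-n/2)$ gives $\int_0^1n\,dt\leq C\log y$. The equation for $n_2$ then gives
\[
c\int_0^1n_2^2\,dt\leq n_*+(cn_*+q)\int_0^1n\,dt\leq C\log y,
\]
so $\int_0^1n_2\,dt\leq C\sqrt{\log y}$. At time $1$ the state is in a fixed compact set, on which $h$ is bounded below. Counting only the residents of island $2$ that stay there and survive until time $1$, we get
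\[
1-u(\mu_*,1,y)\geq n_*h_{\mu_*+y\delta_1}(2)\geq C^{-1}\exp\Big(-c\int_0^1n_2\,dt\Big)\geq e^{-C\sqrt{\log y}} .
\]
For $y\leq2$ the left side is bounded below, and the two islands are symmetric. So for small $\eps$, the inequality $u\geq1-\eps$ forces $\log y\geq C^{-1}(\log\eps)^2$. Integrating $y^{-1-\alpha}$ over this range proves the bound. A Beta law, in contrast, gives $[1-\eps,1]$ a mass comparable to a power of $\eps$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The flow and the reproductive value}

For c\`adl\`ag paths of measures $\mu(\cdot)$ and $\mu'(\cdot)$, and $f\in\mathcal D(Q)$, the \emph{defect} of $\mu'$ is
\[
\la\mu'(t)-\mu'(0),f\ra-\int_0^t\la\mu'(s),Qf+G_{\mu(s)}f\ra ds .
\]
The defect of $\mu$ is obtained by taking $\mu'=\mu$.

\begin{lemma}\label{lem:stability}
The map $(t,\mu,\mu')\mapsto(\Phi_t\mu,\mu'M^\mu_t)$ is continuous. Given a compact interval $I_1\subset(0,\infty)$ and $R,\delta>0$, there are $\eta>0$ and finitely many $f\in\mathcal D(Q)$ with the following property. Suppose that on $[0,R_1]$, where $R_1\leq R$, we have $|\mu(t)|\in I_1$, $|\mu'(t)|\leq\max I_1$, and both defects are at most $\eta$ in modulus for these $f$. Then $\mu(t)$ and $\mu'(t)$ are within $\delta$ of $\Phi_t\mu(0)$ and $\mu'(0)M^{\mu(0)}_t$ on $[0,R_1]$.
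\end{lemma}

\begin{proof}
Take a countable subset of $\mathcal D(Q)$ that is dense for the graph norm, and a sequence of such paths whose defects tend to $0$ uniformly for each $f$ in it. The paths take values in compact sets and are asymptotically equicontinuous. So a subsequence, stopped at the times $R_1$, converges uniformly to a pair of paths with zero defects. Such a pair solves the mild form of the equations. Gronwall's lemma in total variation then identifies it as $(\Phi_t\mu(0),\mu'(0)M^{\mu(0)}_t)$. Applying this to exact solutions proves continuity. Applying it to a sequence of counterexamples proves the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
Let $\mu\in\M_I$, $\mu_t=\Phi_t\mu$ and $M_{s,t}=M^{\mu_s}_{t-s}$. Since $\la\mu_s,M_{s,t}1\ra=|\mu_t|$, assumptions (A3) and (A4) give $1/C\leq M_{s,t}1\leq C$ for all $s\leq t$. The rates are bounded along the trajectory, so $M_{j,j+1}(x,\cdot)\geq\pi/C$. For $j+1\leq t$, the Markov kernels
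\[
\frac{M_{j,j+1}(x,dx')\,M_{j+1,t}1(x')}{M_{j,t}1(x)}
\]
therefore dominate $\pi/C$. By Doeblin's contraction, the oscillation of $M_{0,t}f/M_{0,t}1$ is at most $C\theta^t\|f\|_\infty$. Its mean under the probability measure proportional to $M_{0,t}1(x)\mu(dx)$ is $\la\mu_t,f\ra/|\mu_t|$. With $h^t=M_{0,t}1/|\mu_t|$, this yields
\[
\|M_{0,t}f-\la\mu_t,f\ra h^t\|_\infty\leq C\theta^t\|f\|_\infty .
\]
Taking $f=M_{t,t'}1/|\mu_{t'}|$ gives $\|h^{t'}-h^t\|_\infty\leq C\theta^t$ for $t'\geq t$. So $h^t$ converges uniformly on $\M_I\times E$, and \eqref{eq:gap} follows. The limit lies between $1/C$ and $C$, and is continuous by Lemma~\ref{lem:stability}. The two identities follow from its definition.
\end{proof}

\subsection{The law of large numbers}\label{app:lln}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
(1) We may take $L=R$. The process $Z^i$ jumps by $\ell$ at rate $p_\ell\bar b^i_tZ^i_t$, for some adapted $\bar b^i_t\in[0,\beta]$. Different $Z^i$ never jump together. Hence
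\[
\mathcal L_t=\prod_iZ^i_t\exp\Big(-m_K\int_s^t\bar b^i_{t'}dt'\Big)
\]
is a martingale of mean one, and $Z_R\leq C_R\mathcal L_R$. It suffices to prove convergence in probability under $\tilde\P=\mathcal L_R\cdot\P$.

By Girsanov's theorem, $\tilde\P$ multiplies the rate of litters of size $\ell$ among the descendants of $i$ by $1+\ell/Z^i_t$. The rates of other births, deaths and jumps, and the law of the mutation paths, are unchanged. The additional litters of size $\ell$ have total rate at most $2\beta\ell p_\ell$.

Fix $f\in\mathcal D(Q)$, and consider the defect of $\mu^S$ relative to $\mu^K$ between times $t_0$ and $R\wedge\tau'$. Under $\tilde\P$ it is a martingale plus a drift. By \eqref{eq:moments}, the drift is of order
\[
|m_K-m|+K^{-1}\sum_\ell\ell^2p_\ell=o(1).
\]
Births, deaths and jumps contribute to the second moment of the martingale a term of order
\[
K^{-1}\Big(1+\sum_\ell\ell^2p_\ell\Big)+K^{-2}\sum_\ell\ell^3p_\ell=O(1/r_K),
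\]
where we used $\ell\leq BK$. The mutation part is $K^{-1}$ times a sum of bounded orthogonal martingales, one for each piece of mutation path. The mean number of pieces is $O(K)$, so it contributes $O(1/K)$. By Doob's inequality the defect tends to $0$ uniformly in $\tilde\P$-probability. The same is true of the defect of $\mu^K$ from time $s$.

Lemma~\ref{lem:stability} now gives the claim up to time $R\wedge\tau'$. Since $|\mu_t|$ stays away from the endpoints of $I'$, it also gives $\tilde\P(\tau'\leq R)\to0$.

(2) Take $\eta$ and the functions $f$ from Lemma~\ref{lem:stability}. Before $\tau'$ and the next litter larger than $\eps K$, each defect of $\mu^K$ is within a deterministic $o(1)$ of a martingale whose jumps are at most $(\eps+2/K)\|f\|_\infty$. Choose $\eps$ so that the jumps are at most $\eta/4$ for large $K$. From any stopping time, the remaining increment up to time $R$ has conditional second moment $O(1/r_K)$. To exceed $3\eta/4$ in modulus, the martingale must first reach $\eta/4$ and then move by a further $\eta/4$. Two applications of Doob's inequality bound the probability of this by $O(r_K^{-2})$.
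\end{proof}

\subsection{Control of the population size}\label{app:confinement}

\begin{proof}[Proof of Lemma~\ref{lem:confinement}]
Lemma~\ref{lem:lln}, with nobody marked, also holds for the original population started in any $\M_I$. Indeed, truncation matters with probability $o(1)$ on a bounded interval, and does not matter for (2).

Let $I_1$ be a compact interval that contains $I_0$ in its interior, and contains the initial mass with probability close to $1$. Let $I_2$ be a compact interval containing a neighbourhood of the closure of the masses along trajectories from $\M_{I_1}$. For $y>0$ put $I_3=[\min I_2,\max I_2+y]$, and let $I_4$ be related to $I_3$ as $I_2$ is to $I_1$. We may assume $t_{I_1},t_{I_3}\geq1$. Take $\eps$ from Lemma~\ref{lem:lln}(2) for starting states in $\M_{I_1}$, with $R=t_{I_1}$ and $\delta$ small.

Divide time into cycles. A cycle starts in $\M_{I_1}$ and lasts for time $t_{I_1}$, unless a litter larger than $\eps K$ occurs first, in which case it ends a time $t_{I_3}$ after that litter. It \emph{succeeds} if the mass stays in $I_4$ and ends in $I_1$. A cycle can fail in three ways.
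\begin{itemize}
\item The population leaves the flow before any large litter. This has probability $O(r_K^{-2})$.
\item The first large litter exceeds $yK$. This has probability at most $CK\sum_{\ell>yK}p^K_\ell$, with $C$ independent of $y$.
\item There is a litter of size in $(\eps K,yK]$, after which the population leaves the flow started from its new state in $\M_{I_3}$. By Lemma~\ref{lem:lln}(1), this has probability $O(1/r_K)\cdot o(1)$.
\end{itemize}
At most $r_KT+1$ cycles start before time $r_KT$. By (A2), the probability that one of them fails tends to $0$ as $K\to\infty$ and then $y\to\infty$.
\end{proof}

\subsection{Verification of Remark~\ref{rem:examples}}\label{app:examples}

In both cases listed for (A4), let $\pi$ be the uniform measure. For $\mu\in\M_I$ we have $e^{-C}P_1\leq M^\mu_1\leq e^{Q+C(D+A)}$ as kernels. Both bounds have densities bounded above and away from zero with respect to $\pi$; on the torus this is because convolutions commute. Hence $M^\mu_1(x,\cdot)\leq CM^\mu_1(x',\cdot)$, which bounds the ratio in (A4) for $t\geq1$. For $t\leq1$ it is bounded because the rates are.

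For the spatial logistic model, partition $E$ into finitely many sets $E_i$ such that $c$ is bounded away from zero on each $E_i\times E_i$. Cauchy--Schwarz gives $\la\mu,c\mu\ra\geq|\mu|^2/C$. Taking $f=1$ in \eqref{eq:flow} then yields
\[
|\mu_t|\big(C^{-1}-C|\mu_t|\big)\leq\frac d{dt}|\mu_t|\leq|\mu_t|\big(C-C^{-1}|\mu_t|\big),
\]
and (A3) follows by comparison with two logistic equations.

\end{document}
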